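\documentclass[]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,titlesec}
\titleformat{\section}{\large\bf}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\bf}{\thesubsection}{1em}{}[.]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Pw}{P^\omega}
\newcommand{\Ew}{E^\omega}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title{\bf\large Dynamics at the edge for particles diffusing in a common random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the outliers of $N$ Brownian particles on the line, all advected by the same time-dependent random velocity field. We prove that whenever $t/\log N\to\infty$ the multi-time law of the rightmost particles is that of independent particles, up to a renormalized diffusion coefficient and one environment-dependent shift. The same holds for the running maximum and the arrival times. This includes the strong disorder regime $\log N\ll t\ll(\log N)^2$, and the range of times is optimal. For $t$ of order $(\log N)^2$ we also obtain the dynamics of the shift: on the time scale $(\log N)^{3/2}$ it follows the spatial profile of a solution of the Kardar-Parisi-Zhang equation.
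\end{abstract}

\section{Introduction}

Particles which diffuse in the same fluid are correlated, and the correlations are visible at the edge of a large cloud. For $N$ particles at time $t$, the position of the rightmost one contains a shift which depends on the environment. In solvable models this shift has Tracy-Widom fluctuations for $t\propto\log N$ \cite{BC}. For $t\propto(\log N)^2$ it is governed by the Kardar-Parisi-Zhang (KPZ) equation \cite{LDT,BLD,DDP}. These are statements about the maximum at a single time.

The dynamics of the edge was worked out by Le Doussal \cite{LD} for independent Brownian particles. He computed the multi-time laws of the maximum, of the next outliers, of the running maximum and of the arrival times, all of which evolve on the time scale $t/\log N$. The extension to a random environment was the motivation of that work, and was left open there.

Here we obtain this extension, with proofs, for a class of velocity fields which contains the model of \cite{LD} as the zero field. We center the particles at the level above which, in the given environment, one particle is expected. Our main result is that for all $t\gg\log N$ the centered edge converges, conditionally on the environment, to the process studied in \cite{LD}. The field need not be weak or exactly solvable. The hard case is $t\ll(\log N)^2$. There the shift is expected to be much larger than the spacing between outliers, so the density must be controlled near a point selected by the environment itself. Our second result is the multi-time law with deterministic centering, for $t$ of order $(\log N)^2$ or larger. It involves a second time scale, $t/\sqrt{\log N}$, which has no counterpart for independent particles.

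The limit process is that of Brown and Resnick \cite{BR,KSH}. More recent studies of the reshuffling of leaders \cite{MS,BKM} also concern independent particles. In a random environment, the splitting of the maximum into a quantile and an independent Gumbel variable was argued heuristically in \cite{LDT,BLD,Hass}. The closest rigorous work known to us is that of Das, Drillick and Parekh \cite{DDP}. For nearest neighbor walks and $t\propto(\log N)^2$, they prove this splitting at one time, as well as the multi-point convergence of tail probabilities to the stochastic heat equation. Parekh \cite{Parekh} extended the convergence of the density field to general environments, and we use his theorem for our second result. We also borrow four ideas: the tilted two-particle motion \cite{DDP}, Newman's dyadic argument for the straightness of geodesics \cite{Newman}, Alexander's convex hull approximation of subadditive functions \cite{Alexander}, and the use of shear invariance to smooth a shape function \cite{BD}. Newman's argument assumes a lower bound on the curvature of the rate function. We avoid this assumption by following the derivative of the rate function along the path instead of the velocity.

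The paper is organized as follows. In Section \ref{sec:one} we define the model and find the profile of the edge at a given time. Section \ref{sec:multi} gives the multi-time law of the outliers, and Section \ref{sec:run} that of the running maximum and arrival times. Section \ref{sec:kpz} describes the dynamics of the shift. The estimates for one and two particles are proved in Appendices \ref{app:two}--\ref{app:kpz}.

\section{Outliers at a given time}\label{sec:one}

\subsection{Model and scales}

The environment $\omega=(V_0,V_1,\dots)$ is a sequence of independent copies of a stationary, centered, $C^1$ random function $V$ on $\mathbb R$. We assume that, for some constant $a$, one has $|V|,|V'|\le a$ and the restrictions of $V$ to two sets at distance larger than $a$ are independent. The particles start at the origin and move according to
\be\label{model}
x_i(n+s)=x_i(n)+s\,V_n(x_i(n))+B_i(n+s)-B_i(n),\qquad 0\le s\le1,\quad n=0,1,\dots,
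\ee
where $B_1,\dots,B_N$ are independent standard Brownian motions. The ordered positions are $X^{(1)}(s)\ge X^{(2)}(s)\ge\dots$, and $x(s)$ denotes any one particle.

We write $\Pw$ for probabilities in a fixed environment, and $\PP$ after averaging over the environment. The particles are independent under $\Pw$. Under $\PP$, $x(n)$ is a random walk $S_n$ with steps distributed as $V(0)+B(1)$. We set
\[
\sigma^2=1+\EE V(0)^2,\qquad \psi(\theta)=\log\EE e^{\theta S_1}=\tfrac12\sigma^2\theta^2+O(|\theta|^3).
\]
The observation time $t$ is an integer depending on $N$. All limits are taken in the regime
\be\label{regime}
L=\log N\to\infty,\qquad t/L\to\infty .
\ee
The spacing between outliers will be of order $1/\lambda$, where
\[
\lambda=\sqrt{2L/(\sigma^2t)} .
\]
Thus \eqref{regime} says that $\lambda\to0$ and $\lambda^2t\to\infty$. Limits of random quantities are in probability unless stated otherwise. The constants $c,C>0$ may change from line to line and never depend on $N$, $t$ or $\lambda$.

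We call $N\Pw(E)$ the \emph{mass} of a one-particle event $E$. For $0<\mu<N$ we define the random level $m_t(\mu)$ by
\be
N\Pw\big(x(t)>m_t(\mu)\big)=\mu,\qquad m_t=m_t(1).
\ee
It is unique because $x(t)$ has a positive density.

\subsection{Profile of the edge}

\begin{theorem}\label{th:one}
In the regime \eqref{regime}, for every real $z$,
\be\label{profile}
N\Pw\big(x(t)>m_t+z/\lambda\big)\to e^{-z}.
\ee
If $\Delta$ is an integer with $\Delta L/t\to\tau\in(0,\infty)$, then
\be\label{speed}
\lambda(m_t-m_{t-\Delta})\le\tau+o(1).
\ee
\end{theorem}

In particular $\lambda(X^{(1)}(t)-m_t)$ is asymptotically a Gumbel variable independent of the environment. By monotonicity, \eqref{profile} is uniform for $z$ bounded below. We will see in Section \ref{sec:multi} that \eqref{speed} is an equality.

\subsection{Two estimates for a single particle}

Let $K_n(y,z)$ be the density of $x(n)$ under $\Pw_y$, the law of a particle started at $y$. Note that $K_n\le1$. Let $g$ be the standard Gaussian density and $\T(u)=\int_u^\infty g$. We fix
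\[
\delta=1/200,\qquad\kappa=\delta/25,
\]
and say that an event is \emph{very likely in $n$} if its probability is at least $1-Ce^{-n^c}$. The next two lemmas are proved in Appendices \ref{app:mod} and \ref{app:shape}. By stationarity they apply to any starting time and any unit interval of starting points.

\begin{lemma}\label{lem:mod}
Very likely in $n$, for all $y\in[0,1]$ and $|u|\le n^{1/2+\delta}$,
\be\label{mod}
\Pw_y(x(n)-y>u)=\big(1+O(n^{-1/10})\big)\,\T\big(u/(\sigma\sqrt n)\big).
\ee
\end{lemma}

\begin{lemma}\label{lem:shape}
There is a convex function $I$, whose derivative is $1$-Lipschitz, such that $I(v)\sim v^2/(2\sigma^2)$ and $I'(v)\sim v/\sigma^2$ as $v\to0$, and such that the following holds. Fix $A\ge4\sigma^2$. For small $\lambda$ and $n\ge\lambda^{-2-\delta}$, very likely in $n$, for all $y\in[0,1]$,
\begin{gather}
|\log K_n(y,y+nv)+nI(v)|\le C(\lambda^2n)^{1-\kappa}\quad\text{for all }|v|\le A\lambda,\label{shape}\\
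\Pw_y(|x(n)-y|>A\lambda n)\le e^{-A\lambda^2n/2}.\label{far}
\end{gather}
The constants depend only on $A$ and on the law of $V$.
\end{lemma}

\subsection{Proof of Theorem \ref{th:one}}\label{sec:proof}

Fix $\mu>0$, and put $m=m_t(\mu)$ and $Q=\Pw(\,\cdot\,|\,x(t)>m)$. We show that under $Q$ the particle arrives with velocity close to $\sigma^2\lambda$ on all time scales, down to one on which Lemma \ref{lem:mod} applies.

\medskip
{\it Step 1: the edge does not select rare regions.} Let $1\le n<t$. Let $\mathcal B$ be a random union of intervals $[k,k+1)$, $k\in\mathbb Z$, determined by $V_{t-n},\dots,V_{t-1}$, which contains each of them with probability at most $p$. We claim that
\be\label{bad}
\EE\,Q\big(x(t-n)\in\mathcal B,\ x(t)-x(t-n)\le n\big)\le Cnp+2e^{-cn}.
\ee
The level $m'=m_{t-n}(2\mu)$ is independent of $V_{t-n},\dots,V_{t-1}$. If $m<m'-n$, then at least half of the mass $2\mu$ above $m'$ must move to the left by more than $n$. The mean mass which does so is $2\mu\,\PP(S_n<-n)$. Hence
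\be\label{lower}
\PP\big(m<m_{t-n}(2\mu)-n\big)\le2e^{-cn}.
\ee
If $m\ge m'-n$, the event in \eqref{bad} requires $x(t-n)>m'-2n$. The set $\mathcal B$ meets $[m'-2n,m']$ with probability at most $(2n+2)p$. The mass of $\{x(t-n)\in\mathcal B\cap(m',\infty)\}$ has mean at most $2\mu p$. This proves \eqref{bad}.

\medskip
{\it Step 2: the velocity is the same on all scales.} Put $n_0=t$ and $n_{j+1}=\lfloor n_j/2\rfloor$. Let $J$ be the last index with $n_J\ge\lambda^{-2-\delta}$, or $J=0$ if there is none, and put $\ell=n_J$. Then
\be\label{ell}
\ell\le3\lambda^{-2-\delta},\qquad\lambda^2\ell\to\infty,\qquad\lambda\ell=o(\ell^{1/2+\delta}).
\ee
Define the velocities $v_j=(x(t)-x(t-n_j))/n_j$.

For fixed small $\eps>0$ one has
\[
\log\Pw\big(x(t)>(1\pm\eps)\sigma^2\lambda t\big)=-(1\pm\eps)^2L\,(1+o(1)).
\]
This follows from Lemma \ref{lem:shape} if $t\ge\lambda^{-2-\delta}$, and from Lemma \ref{lem:mod} otherwise. Hence $m\sim\sigma^2\lambda t$, and $|v_0-\sigma^2\lambda|\le\eps\sigma^2\lambda$ with $Q$-probability $1-o(1)$.

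For $j<J$, call a unit interval of positions at time $t-n_j$ \emph{good} if the following estimates hold, with $A=40\sigma^2$ in \eqref{shape} and $A=16\sigma^2$ in \eqref{far}:
\begin{itemize}
\item \eqref{shape} and \eqref{far} from all its points, on the time intervals $[t-n_j,t]$ and $[t-n_j,t-n_{j+1}]$;
\item \eqref{shape} on $[t-n_{j+1},t]$, from all points within distance $n_j$ of it.
\end{itemize}
For $j=J$, call it good if \eqref{mod} holds from all its points for the durations $\ell$ and $\ell-\Delta$. Note that $\Delta=o(\ell)$. In each case an interval is very likely in $n_j$ to be good.

Let $j<J$, and write $n=n_j$, $n'=n_{j+1}$ and $n''=n-n'$. Condition on $x(t-n)$ and $x(t)$, with $x(t-n)$ in a good interval and $v=v_j\in[0,2\sigma^2\lambda]$. Under $Q$ the path between these points is a bridge of $\Pw$. Let $v''$ and $v'=v_{j+1}$ be its velocities during the first $n''$ and the last $n'$ steps. The transition density between the endpoints is at least $e^{-3\sigma^2\lambda^2n}$. So by \eqref{far}, the event $|v''|>16\sigma^2\lambda$ has probability at most $e^{-\sigma^2\lambda^2n}$. Outside this event $|v'|\le40\sigma^2\lambda$, and by \eqref{shape} the density of $x(t-n')$ is at most
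\[
\exp\Big(-\big[n'I(v')+n''I(v'')-nI(v)\big]+C(\lambda^2n)^{1-\kappa}\Big).
\]
A convex function with $1$-Lipschitz derivative satisfies
\[
I(w)\ge I(v)+I'(v)(w-v)+\tfrac12\big(I'(w)-I'(v)\big)^2 .
\]
Since $n'v'+n''v''=nv$, the square bracket is at least $\frac12n'(I'(v')-I'(v))^2$. Moreover $\lambda^2n\ge n^{\delta/(2+\delta)}$. Therefore
\be\label{step}
|I'(v_{j+1})-I'(v_j)|\le\lambda(\lambda^2n_j)^{-\kappa/3}
\ee
holds with conditional probability at least $1-Ce^{-n_j^c}$.

The right sides of \eqref{step} add up to $O(\lambda^{1+\delta\kappa/3})=o(\lambda)$, whatever the number of scales. Take a path with $|v_0-\sigma^2\lambda|\le\eps\sigma^2\lambda$, and consider the first $j$ at which $x(t-n_j)$ is not in a good interval or \eqref{step} fails. Since $I'$ is monotone and $I'(v)\sim v/\sigma^2$, the velocities $v_0,\dots,v_j$ are within $2\eps\sigma^2\lambda$ of $\sigma^2\lambda$. So \eqref{bad} and the bridge estimate apply at this $j$. (For $j=0$ the starting point is the origin and \eqref{bad} is not needed.) The mean $Q$-probability that such a $j$ exists is thus at most $\sum_{j\le J}Ce^{-n_j^c}\to0$.

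We now let $\eps\to0$ slowly, and in such a way that $\eps\lambda^2\ell\to\infty$. We have shown that
\be\label{straight}
Q\big(x(t-\ell)\text{ is in a good interval, and }|v_j-\sigma^2\lambda|\le2\eps\sigma^2\lambda\text{ for all }j\le J\big)\to1 .
\ee

{\it Step 3: the last scale.} Call $y$ \emph{typical} if, given $x(t-\ell)=y$, the event in \eqref{straight} has $Q$-probability larger than $1/2$. Typical points carry $Q$-probability $1-o(1)$. For such a point put $u=m-y$. Clearly $u\le(1+2\eps)\sigma^2\lambda\ell$. If $u$ were smaller than $(1-3\eps)\sigma^2\lambda\ell$, then \eqref{mod} would bound the conditional probability by $Ce^{-c\eps\lambda^2\ell}<1/2$. Hence $u\sim\sigma^2\lambda\ell$, uniformly over typical points.

Now use \eqref{mod}, \eqref{ell}, the asymptotics $\T(s)\sim g(s)/s$, and $\sigma^2\lambda^2\Delta\to2\tau$. Uniformly over typical $y$, and conditionally on $x(t-\ell)=y$,
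\[
\frac{\Pw(x(t)>m+z/\lambda\,|\,y)}{\Pw(x(t)>m\,|\,y)}\to e^{-z},\qquad
\frac{\Pw(x(t-\Delta)>m-\tau/\lambda\,|\,y)}{\Pw(x(t)>m\,|\,y)}\to1 .
\]
For $z\ge0$ the first ratio is at most $1$ for every $y$. Averaging under $Q$ shows that the mass above $m_t(\mu)+z/\lambda$ tends to $\mu e^{-z}$. For $\mu>1$ this gives $\lambda(m_t-m_t(\mu))\to\log\mu$, and hence \eqref{profile} for $z>-\log\mu$. As $\mu$ is arbitrary, \eqref{profile} follows.

The second limit, with $\mu=1$, shows that the mass above $m_t-\tau/\lambda$ at time $t-\Delta$ is at least $1-o(1)$. Together with \eqref{profile} at time $t-\Delta$, this gives \eqref{speed}. \qed

\section{Multi-time joint distribution of the outliers}\label{sec:multi}

\subsection{Result}

Consider particles which move independently as $\sqrt2\,W(\tau)-\tau$, where $W$ is a standard Brownian motion. Their kernel satisfies
\be\label{G}
G(y,\tau)=\frac{e^{-(y+\tau)^2/(4\tau)}}{\sqrt{4\pi\tau}},\qquad\int dy\,e^{-y}G(z-y,\tau)=e^{-z}.
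\ee
Hence there is a stationary system, defined for $\tau\in\mathbb R$, whose positions at each time form a Poisson process of intensity $e^{-y}dy$. This is the Brown-Resnick system. Let $z^{(1)}(\tau)\ge z^{(2)}(\tau)\ge\dots$ be its ordered positions. For the model \eqref{model} we define
\be
z_N^{(k)}(\tau)=\lambda\big[X^{(k)}(t+\tau t/L)-m_t\big]-\tau .
\ee

\begin{theorem}\label{th:multi}
In the regime \eqref{regime}, for every $k$, the law of $(z_N^{(1)},\dots,z_N^{(k)})$ under $\Pw$ converges weakly, in probability, to the law of $(z^{(1)},\dots,z^{(k)})$. The topology on paths is that of uniform convergence on bounded intervals of $\tau$.
\end{theorem}

For the maximum, and $\tau_1<\dots<\tau_n$, this reads
\begin{gather}
\Pw\big(z_N^{(1)}(\tau_i)<z_i,\ i=1,\dots,n\big)\to e^{-\Phi(\mathbf z;\boldsymbol\tau)},\label{cdf}\\
\Phi(\mathbf z;\boldsymbol\tau)=\int_{\mathbb R^n}d\mathbf y\,\Big(1-\prod_{i=1}^n1_{y_i<z_i}\Big)e^{-y_1}\prod_{i=2}^nG(y_i-y_{i-1},\tau_i-\tau_{i-1}).\nonumber
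\end{gather}
The case $V=0$ is the main formula of \cite{LD}.

Observables built from differences of positions do not involve $m_t$. Their laws are therefore unchanged by the disorder, even after averaging over environments. For instance, the gaps $\lambda(X^{(k)}(t)-X^{(k+1)}(t))$ become independent exponential variables of rates $k$. The increment $z_N^{(1)}(\tau)-z_N^{(1)}(0)$ has the limiting density found in \cite{LD},
\[
\partial_z^2\log\Big[1+{\rm erf}\Big(\frac{z+\tau}{2\sqrt\tau}\Big)+e^{-z}\,{\rm erfc}\Big(\frac{z-\tau}{2\sqrt\tau}\Big)\Big].
\]
This holds also for $L\ll t\ll L^2$, where $\lambda m_t$ is expected to have diverging fluctuations of order $(L^2/t)^{1/3}$.

\subsection{Proof of Theorem \ref{th:multi}}

Fix $T>0$, and put $\Delta=\lceil Tt/L\rceil$ and $t_\pm=t\pm\Delta$. The rounding changes $\tau$ by $o(1)$, and we omit it from the notation. For $|\tau|\le T$ we first center the particle with the environment before $t_-$ only:
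\[
y(\tau)=\lambda\big[x(t+\tau t/L)-m_{t_-}\big]-(\tau+T),\qquad E_H=\{y(-T)>-H\}.
\]
By \eqref{profile}, the mass distribution of $y(-T)$ on $E_H$ converges to $e^{-y}1_{y>-H}dy$. In Appendix \ref{app:two} we show that under $\PP$ the displacements of two particles converge to independent Brownian motions, uniformly in their starting points. Let $f$ be a bounded Lipschitz functional of the path, and condition on the environment before $t_-$. Then the variance of $N\Ew[1_{E_H}f(y)]$ tends to zero, and its mean converges. Since $\sigma^2\lambda^2t/L=2$, we obtain
\be\label{intensity}
N\Ew[1_{E_H}f(y)]\to\int_{-H}^\infty dy_0\,e^{-y_0}\,\EE f\big(\tau\mapsto y_0+\sqrt2\,W(\tau+T)-(\tau+T)\big).
\ee
The particles are independent under $\Pw$. So those in $E_H$ converge to the Poisson process of paths with intensity \eqref{intensity}.

It remains to show that no particle arrives from far behind. By \eqref{intensity} and \eqref{G}, the mass of $E_H\cap\{y(T)>z\}$ has a limit which increases to $e^{-z}$ as $H\to\infty$. By Theorem \ref{th:one} at time $t_+$, the whole mass of $\{y(T)>z\}$ equals
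\[
\exp\big(\lambda(m_{t_+}-m_{t_-})-2T-z\big)+o(1)\le e^{-z}+o(1).
\]
It follows that $\lambda(m_{t_+}-m_{t_-})\to2T$, and that
\be\label{behind}
N\Pw(E_H^c,\ y(T)>z)\to0\qquad\text{as }N\to\infty\text{ and then }H\to\infty.
\ee
The same argument on $[t_-,t]$ gives $\lambda(m_t-m_{t_-})\to T$. The two centerings therefore agree in the limit.

Now consider the first time at which some particle outside $E_H$ reaches the level $z$. This is a stopping time under $\PP$, if $V_n$ is revealed at time $n$. The later displacement of that particle is the sum of a drift bounded by $a$, a Brownian increment and an independent walk $S_k$. With conditional probability at least $c$ it therefore has $y(T)>z-2T-1$. By \eqref{behind}, the probability that a particle outside $E_H$ reaches $z$ during $[-T,T]$ tends to zero in the same double limit. By Markov's inequality this also holds under $\Pw$, in probability.

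The $k$ highest positions are continuous functionals of a finite family of paths. In the limit system, paths which start below $-H$ rarely reach $z$ when $H$ is large, and $\min_{|\tau|\le T}z^{(k)}(\tau)$ is finite. Letting $H\to\infty$ and then $z\to-\infty$ completes the proof. \qed

\subsection{The range of times is optimal}

Suppose that $V\not\equiv0$ and that $t/L$ stays bounded. If the conclusion of Theorem \ref{th:multi} held with $k=2$, then for small $\tau$ the same particle would lead throughout $[0,\tau]$ with probability close to one. For $\tau t/L\le1$, its rescaled increment is, by \eqref{model}, a Gaussian variable of variance $2\tau/\sigma^2$ plus $O(\tau)$. In the limit system the variance is $2\tau$. Since $\sigma>1$, this is a contradiction as $\tau\to0$.

\section{Running maximum and arrival times}\label{sec:run}

Let $R(s)=\max_{0\le s'\le s}X^{(1)}(s')$, and define
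\[
r_N(\tau)=\lambda\big[R(t+\tau t/L)-m_t\big]-\tau,\qquad r(\tau)=\sup_{\tau'\le\tau}\big(z^{(1)}(\tau')+\tau'\big)-\tau .
\]

\begin{theorem}\label{th:run}
The convergence in Theorem \ref{th:multi} holds jointly with that of $r_N$ to $r$.
\end{theorem}

The first particle reaches a level $b>0$ after time $s$ exactly when $R(s)<b$. So the theorem also gives the joint law of the arrival times at the levels $m_t+\rho_i/\lambda$, for fixed $\rho_i$. It is again the law obtained for independent particles.

\begin{proof}
The maximum of $z^{(1)}$ over a unit interval has an exponential tail. By stationarity, the supremum defining $r$ is attained at a finite time. It is thus enough to show that for fixed $H,T$, with $b=m_t-H/\lambda$ and $\Delta=\lceil Tt/L\rceil$,
\be\label{past}
N\Pw\Big(\max_{s\le t-\Delta}x(s)\ge b\Big)\le Ce^{H-\sqrt{2T}/\sigma}+o(1),
\ee
with $C$ independent of $H$ and $T$. One then lets $T\to\infty$ and afterwards $H\to\infty$.

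We first locate $m_t$. With probability tending to one, $0<b<m_t<t$ and
\be\label{locate}
|m_t-m_{t-n_j}(2)|\le n_j,\qquad1\le j\le J .
\ee
The lower bound on $m_t$ is \eqref{lower} with $\mu=1$. For the upper bound we use \eqref{straight} with $\mu=4$. It shows that at each time $t-n_j$ a mass larger than $2$ lies above $m_t(4)-2\sigma^2\lambda n_j$. Finally $m_t-m_t(4)=O(1/\lambda)=o(\ell)$.

For $\Delta\le n<t$, take the largest $j\le J$ with $n_j\ge n$. By \eqref{ell}, $n_j\le n^2$. So \eqref{locate} places $b$ in an interval of length $O(n^2)$ which is independent of $V_{t-n},\dots,V_{t-1}$. Since $\sum_{n\ge\Delta}n^2e^{-n^c}\to0$, we may assume that \eqref{mod} holds on $[t-n,t]$ for all these $n$, from all points within $a+1$ of $b$.

A particle which first hits $b$ during $(t-n-1,t-n]$ is within $a+1$ of $b$ at time $t-n$ with probability at least $1/2$. By \eqref{mod} it then ends above $b+\sqrt n\ge b+\sqrt\Delta$ with probability at least $c$. The left side of \eqref{past} is therefore at most $CN\Pw(x(t)>b+\sqrt\Delta)$, and \eqref{profile} gives \eqref{past}.
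\end{proof}

\section{Multi-time statistics of the shift}\label{sec:kpz}

\subsection{Result}

We now center at the deterministic level $b_n$ defined by $N\PP(S_n>b_n)=1$, and assume that
\be\label{cross}
L/\sqrt t\to\Lambda\in[0,\infty).
\ee
Let $Z$ be the It\^o solution of the stochastic heat equation
\be\label{she}
\partial_sZ=\tfrac12\partial_y^2Z+\gamma\sqrt{2\Lambda}\,Z\,\xi,\qquad Z(0,\cdot)=\delta_0,
\ee
where $\xi$ is a space-time white noise. Here $\gamma$ is the coefficient $\gamma_{\rm ext}$ of \cite{Parekh} for the walk $x(n)/\sigma$. It depends only on the law of $V$. It is zero for $V=0$, and it is positive when $V\not\equiv0$ has a nonnegative covariance. The function $Z(1,\cdot)$ is positive \cite{MF}, and $Z(1,y)/g(y)$ is stationary in $y$ \cite{ACQ}. We set
\[
h(s)=\log\frac{Z(1,s/\sqrt2)}{g(s/\sqrt2)} .
\]
This is the narrow wedge KPZ profile with its parabola removed.

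\begin{theorem}\label{th:kpz}
Assume \eqref{cross}. Let $s_1,\dots,s_q$ be distinct real numbers and $t_j=\lfloor t(1+s_j/\sqrt L)\rfloor$. Under $\PP$, jointly in $j$ and in finitely many ranks $k$, one has the convergence in law of processes in $\tau$
\[
\lambda\big[X^{(k)}(t_j+\tau t/L)-b_{t_j}\big]-\tau\ \to\ h(s_j)+z_j^{(k)}(\tau).
\]
Here $z_1,\dots,z_q$ are independent Brown-Resnick systems, independent of $h$.
\end{theorem}

Thus, if the maximum is observed at the times $\boldsymbol\tau_j$ around each $t_j$, its limiting joint CDF is
\be
\EE\exp\Big(-\sum_{j=1}^qe^{h(s_j)}\,\Phi(\mathbf z_j;\boldsymbol\tau_j)\Big).
\ee
For $\Lambda=0$ one has $h=0$, and the disorder enters only through $\sigma$ and the centering. For $\Lambda\gamma>0$, the Gumbel part decorrelates in a time of order $L$, but the shift persists up to times of order $L^{3/2}$.

The time correlations of the maximum are given by the \emph{spatial} correlations of KPZ for a simple reason. The particles which reach the edge travel at velocity $\sigma^2\lambda$, and the KPZ profile is carried along with them. The edge advances at only half this velocity. It therefore sweeps through the profile long before the profile evolves.

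\subsection{Proof of Theorem \ref{th:kpz}}

In Appendix \ref{app:kpz} we show that, jointly in $j$ and in law,
\be\label{tails}
N\Pw(x(t_j)>b_{t_j})\to e^{h(s_j)} .
\ee
By \eqref{profile}, it follows that $\lambda(m_{t_j}-b_{t_j})\to h(s_j)$ jointly in law. Theorem \ref{th:multi} applies around each $t_j$, and its limit does not depend on the environment. It remains to prove that the $q$ systems become independent under $\Pw$. By Poisson convergence, it suffices that the events $E_H$ of two different windows have an intersection of vanishing mass.

Let $n<n'$ be the initial times of the two windows. Appendix \ref{app:kpz} applies to these times as well. Thus $\lambda(m_n-b_n)$ and $\lambda(m_{n'}-b_{n'})$ are tight, and it suffices to show that for each $H$
\[
N\PP\big(x(n)>b_n-H/\lambda,\ x(n')>b_{n'}-H/\lambda\big)\to0 .
\]
By \eqref{llt}, the part with $x(n)>b_n+H'/\lambda$ contributes at most $e^{-H'}+o(1)$. In the remaining part the particle must travel a distance $b_{n'}-b_n-O(1/\lambda)\ge c\sqrt t$ in a time $O(t/\sqrt L)$. By Chebyshev's inequality this part contributes $O(e^HL^{-1/2})$. We conclude by letting $H'\to\infty$. \qed

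\section{Conclusion}

We have shown that for $t\gg\log N$ a common random velocity field changes the fast dynamics of the outliers only through the diffusion coefficient and one random shift. The laws of gaps and increments computed for independent particles can therefore serve as a benchmark even at strong disorder. For $t\propto(\log N)^2$, the environment shows up in the slow correlations of the maximum, which reproduce a spatial KPZ profile.

Several questions are not addressed here. For $\log N\ll t\ll(\log N)^2$ we have not determined the law of the shift, where one expects the Airy$_2$ process to replace $h$. For $t\propto\log N$ we have not identified the limiting dynamics. Finally, our field is bounded and refreshed at integer times, and Lemma \ref{lem:shape} uses shear invariance. Lattice walks and fields which are white in time would need separate arguments.

\appendix
\bigskip
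\noindent{\Large\bf Appendix}

\section{Two particles in the same environment}\label{app:two}

{\it Contacts.} Let $x,x'$ be two particles and $D_k=x(k)-x'(k)$. Under $\PP$ the pair is a Markov chain, and the law of its steps $(\zeta,\zeta')$ depends only on $D_k$. The two steps are independent unless $|D_k|\le a$, which we call a contact. Let $\mathcal C_n$ be the number of contacts before time $n$.

For $|\theta|\le1$, let $\hat\PP$ be the chain in which each step is weighted by $e^{\theta(\zeta+\zeta')-2\psi(\theta)}$ and then normalized. The normalization is $1$ away from contacts and $1+O(\theta^2)$ at a contact. Put
\[
w_k=e^{\theta(x(k)-x(0))-k\psi(\theta)},\qquad q_k=\EE\big[w_kw_k'1_{|D_k|\le a}\big]\le\hat\EE\big[e^{C\theta^2\mathcal C_k}1_{|D_k|\le a}\big].
\]
After a contact, the Gaussian noise sends $D$ above $a$ with probability at least $c$. While $D>a$, its steps under $\hat\PP$ are i.i.d., symmetric and continuous. By Sparre Andersen's theorem \cite{Feller}, such a walk stays above its starting point for $i$ steps with probability $\binom{2i}{i}4^{-i}$. So a contact at time $k<n$ is the last one up to time $n$ with conditional probability at least $c(n-k)^{-1/2}$. These events are disjoint for different $k$, whence
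\be\label{last}
\sum_{k=k_0}^{n-1}\frac{q_k}{\sqrt{n-k}}\le C\,\hat\EE\big[e^{C\theta^2\mathcal C_n};\text{ a contact occurs in }[k_0,n]\big].
\ee
The same argument without weights gives $\hat\EE\,\mathcal C_n\le C\sqrt n$ from any starting points. By the strong Markov property, $\mathcal C_n/\sqrt n$ then has a uniform exponential tail. Cutting $[0,n]$ into a bounded number of pieces shows that $\hat\EE e^{C\theta^2\mathcal C_n}$ is bounded, for any fixed $C$, when $\theta^4n$ is bounded. In that case
\be\label{sumq}
\sum_{k<n}\frac{q_k}{\sqrt{n-k}}\le C,\qquad\sum_{k<n}q_k\le C\sqrt n .
\ee

{\it Diffusive limits.} Under $\PP$, $x(k)$ and $x'(k)$ are martingales whose steps have bounded fourth moments. Their brackets equal $\sigma^2k$, and their cross bracket is at most $a^2\mathcal C_k$ in absolute value. By the martingale invariance principle, their rescaled displacements converge to independent Brownian motions, uniformly in the starting points.

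Under $\hat\PP$, the drift of $D$ is zero away from contacts and $O(\theta)$ at a contact. If $\theta\to0$ and $D_0=0$, the total drift is $o(\sqrt n)$, and $D$ rescales to a Brownian motion in the same way. A Brownian motion has a zero in $[1-\eps,1]$ with probability $O(\sqrt\eps)$. So \eqref{last} and the Cauchy-Schwarz inequality give, for bounded $\theta^4n$ and $k_0/n\to1-\eps$,
\be\label{recent}
\limsup_{n\to\infty}\sum_{k=k_0}^{n-1}\frac{q_k}{\sqrt{n-k}}\le C\eps^{1/4}.
\ee

{\it A variance bound.} For a function $F$ of at most exponential growth, set
\[
F_k(x)=\EE F(x+S_{n-k}),\qquad\tilde F_k=g*F_{k+1},\qquad U_k(x)=\int_{x-a}^{x+a}|\tilde F_k'| .
\]
Then $M_k=\Ew F_k(x(k))$ is a martingale in the environment, and $M_n=\Ew F(x(n))$. Its increment is the average of $\tilde F_k(x+V_k(x))-F_k(x)$ over the $\Pw$-law of $x=x(k)$. This quantity is centered, bounded by $U_k(x)$, and independent at points more than $a$ apart. Hence $|M_{k+1}-M_k|\le\Ew U_k(x(k))$, and
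\be\label{var}
\EE(M_{k+1}-M_k)^2\le\EE\big[U_k(x(k))\,U_k(x'(k))\,1_{|D_k|\le a}\big].
\ee

\section{Moderate deviations: proof of Lemma \ref{lem:mod}}\label{app:mod}

Start the particle at $0$, and let $n$ be large. Take $F(x)=e^{\theta x-n\psi(\theta)}f(x)$ with $1\le f\le2$ and $|\theta|,|f'|\le2n^{-3/8}$. Then $U_k(x(k))\le Cn^{-3/8}w_k$. By \eqref{var} and \eqref{sumq}, $\|M_n-M_0\|_2\le Cn^{-1/8}$.

This bound holds from any starting point and time, and $\Ew w_k\le M_k$. By Minkowski's inequality, at any stopping time $k$ the conditional $L^2$ norm of $M_n/M_k-1$ is at most $\eta=Cn^{-1/8}$. By Kolmogorov's inequality, $M/M_k$ later leaves $[1-2\eta,1+2\eta]$ with probability at most $1/4$. Its relative jumps are $O(n^{-3/8})$. Restarting at each exit, as in the John-Nirenberg inequality, gives
\be\label{JN}
\PP\big(|\log(M_n/M_0)|>Cj\,n^{-1/8}\big)\le4^{-j}.
\ee

Let $|u|\le2n^{1/2+\delta}$ and $\theta=\max(u,0)/(\sigma^2n)$. Let $\chi$ vanish below $u$, equal $1$ above $u+n^{3/8}$, and be linear in between. Apply \eqref{JN} with $j=\lceil n^{4\delta}\rceil$ to $f=1+e^{-\theta(x-u)}\chi(x)$ and to $f=1$, and subtract. Outside an event of probability $2\cdot4^{-j}$,
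\[
|\Ew\chi(x(n))-\EE\chi(S_n)|\le Cn^{4\delta-1/8}e^{n\psi(\theta)-\theta u}\le Cn^{5\delta-1/8}\,\T\big(u/(\sigma\sqrt n)\big).
\]
Here $5\delta-1/8=-1/10$. By Cram\'er's moderate deviation theorem \cite{Feller}, $\PP(S_n>u)$ equals $\T(u/(\sigma\sqrt n))$ in this range, up to a factor $1+O(n^{3\delta-1/2})$. Moving $u$ by $n^{3/8}$ changes this tail by a factor $1+O(n^{\delta-1/8})$.

We take a union bound over integer $u$ and over a grid of starting points of mesh $e^{-n^{3\delta}}$. Bracketing the indicator function between two functions $\chi$ gives \eqref{mod} on the grid. Since $V_0$ is Lipschitz, the laws of $x(1)$ started from $y$ and $y'$ differ by at most $C|y-y'|$ in total variation. The tail in \eqref{mod} is at least $e^{-Cn^{2\delta}}$, so \eqref{mod} extends to all $y\in[0,1]$. \qed

\section{The rate function: proof of Lemma \ref{lem:shape}}\label{app:shape}

{\it Concentration.} A step of size $\zeta$ has density $g(\zeta-V)$, which lies between $ce^{-\zeta^2}$ and $Ce^{-\zeta^2/4}$. Hence, in every environment,
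\be\label{crude}
e^{-Cn-u^2/n}\le K_n(y,y+u)\le e^{Cn-u^2/(4n)} .
\ee
Let $u=O(n)$, and let $\langle\cdot\rangle$ be the average over the bridge from $y$ to $y+u$, with steps $\zeta_k$. The same bounds give $\langle e^{\sum\zeta_k^2/8}\rangle\le e^{Cn}$, so that $\langle\sum\zeta_k^2\rangle\le Cn$. Differentiating the first and the last factor of the kernel shows that $\log K_n$ is $C\sqrt n$-Lipschitz in both endpoints.

By Jensen's inequality, changing the fields $V_k$ for $k$ in some set increases $-\log K_n$ by at most the sum over that set of $c_k=\langle2a|\zeta_k|+a^2\rangle$. The $c_k$ are computed in the original environment, and $\sum c_k^2\le Cn$. A function of independent variables with this property is sub-Gaussian with variance parameter $\sup\sum c_k^2$ \cite[Sec.~8.4]{BLM}. With $f_n(u)=-\EE\log K_n(0,u)$, we thus have
\be\label{conc}
\EE\exp\big(s[\log K_n(0,u)+f_n(u)]\big)\le e^{Cns^2},\qquad s\in\mathbb R .
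\ee

{\it Shear.} Substitute $x_k=y_k+kv$ in the integral which defines $K_n(0,nv)$. The fields $V_k(\cdot+kv)$ have the same joint law as the $V_k$. So $K_n(0,nv)$ has the law of
\[
e^{-nv^2/2}\int_{y_0=y_n=0}dy_1\cdots dy_{n-1}\prod_{k<n}e^{-v\eta_k}g(\eta_k),\qquad\eta_k=y_{k+1}-y_k-V_k(y_k).
\]
The logarithm of the integral is convex in $v$. Hence $f_n(u)-u^2/(2n)$ is concave.

Now restrict the Chapman-Kolmogorov integral to $[u-1,u+1]$, and use Jensen's inequality and this concavity. We get
\be\label{sub}
f_{n+n'}(u+u')\le f_n(u)+f_{n'}(u')+\tfrac1{6n}+\tfrac1{6n'}-\log2\le f_n(u)+f_{n'}(u').
\ee
Therefore $I(v)=\lim f_n(nv)/n=\inf f_n(nv)/n$ exists and is convex, while $I(v)-v^2/2$ is concave. It follows that $I'$ exists and is $1$-Lipschitz.

\medskip
{\it Rate of convergence.} Fix $|v|\le1$ and a block length $d$. Let $\varphi$ be the convex envelope of $w\mapsto f_d(dw)/d$, and let $p$ be a slope of $\varphi$ at $v$. By \eqref{crude}, $p$ and $\varphi(v)$ are bounded. Let $K^*(u)$ be the supremum of $K_d$ over $[0,1]\times[u,u+1]$, and put $s=d^{-1/2}$. Then
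\[
\Sigma:=\sum_{u\in\mathbb Z}\EE\big(K^*(u)e^{pu}\big)^s\le Cd\,e^{-sd(\varphi(v)-pv)} .
\]
For $|u|\le C'd$ this uses \eqref{conc}, the Lipschitz bound and $f_d(u)-pu\ge d(\varphi(v)-pv)$. For larger $|u|$ it uses \eqref{crude}, with $C'$ large.

Decompose a path of $k$ blocks according to the unit intervals visited at the ends of the blocks. Independence of the blocks and subadditivity of $x\mapsto x^s$ give $\EE(K_{kd}(0,kdv)e^{pkdv})^s\le C\Sigma^k$. We apply Jensen's inequality and let $k\to\infty$, which yields
\[
\varphi(v)\le I(v)+d^{-1/2}\log(Cd).
\]
The value $\varphi(v)$ is a convex combination of the values of $f_d(dw)/d$ at two velocities, which are bounded by \eqref{crude}. Concatenate blocks with these two velocities in the corresponding proportions. This leaves a remainder of duration between $d$ and $3d$, and of displacement $O(d)$. By \eqref{sub} and \eqref{crude}, $f_n(nv)\le n\varphi(v)+Cd$. The choice $d=\lceil n^{2/3}\rceil$ gives $0\le f_n(nv)-nI(v)\le Cn^{3/4}$. With \eqref{conc} and the Lipschitz bound we conclude that, very likely in $n$,
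\be\label{large}
|\log K_n(y,y+nv)+nI(v)|\le Cn^{3/4}\qquad\text{for all }y\in[0,1],\ |v|\le1 .
\ee
For $n\ge\lambda^{-10}$ one has $\lambda^2n\ge n^{4/5}$, so \eqref{large} implies \eqref{shape}.

\medskip
{\it Upper bounds.} Bound the first and last steps by Gaussian functions, and average over the other steps. For $|\theta|\le1$ this gives
\be\label{chernoff}
\EE\sup_{y\in[0,1],\,z\in[u,u+1]}K_n(y,z)\le Ce^{n\psi(\theta)-\theta u}.
\ee
With $\theta=\pm\lambda$, the supremum over $y$ of the probability in \eqref{far} has mean at most $C\lambda^{-1}e^{-3A\lambda^2n/4}$. Markov's inequality proves \eqref{far}.

\medskip
{\it Intermediate times.} Let $\lambda^{-2-\delta}\le n\le\lambda^{-10}$. We claim that, very likely in $n$,
\be\label{inter}
\Big|\log K_n(y,y+nv)+\frac{nv^2}{2\sigma^2}\Big|\le C\lambda^{2+\delta/3}n\qquad\text{for all }y\in[0,1],\ |v|\le A\lambda .
\ee
The upper bound on $K_n$ follows from \eqref{chernoff} with $\theta=u/(\sigma^2n)$, from Markov's inequality, and from $\lambda^{2+\delta/3}n\ge n^c$.

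For the lower bound put $d_*=\lfloor\lambda^{-2-\delta}\rfloor$. Cut $[0,n]$ into blocks as follows. When a time $n'$ remains, the next block has length $\min(d_*,\lceil n'/2\rceil)$. We stop as soon as $n'\le\lambda^{-\delta/2}$. There are at most $n/d_*+C\log(1/\lambda)$ blocks, and consecutive lengths have bounded ratios. Each length is at least a fixed power of $n$. So, very likely in $n$, Lemma \ref{lem:mod} and its mirror image hold on every block, from all points of $[-n,n]$.

Require the particle to end each block, of length $d$, within $\sqrt d$ of the straight line of velocity $v$. The required displacement is $vd+O(\sqrt d)=o(d^{1/2+\delta})$. Taking a difference of two tails in \eqref{mod}, we see that each block has probability at least
\[
c\exp\Big(-\frac{(|v|d+C\sqrt d)^2}{2\sigma^2d}\Big)\ge\exp\Big(-\frac{v^2d}{2\sigma^2}-C\lambda^{-\delta/2}\Big).
\]
By \eqref{crude}, the final piece has density at least $e^{-C\lambda^{-\delta/2}}$. The errors add up to at most $C\lambda^{-\delta/2}(n/d_*)\log(1/\lambda)\le\lambda^{2+\delta/3}n$. This proves \eqref{inter}.

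Comparing \eqref{large} and \eqref{inter} at $n=\lfloor\lambda^{-10}\rfloor$ gives
\[
I(v)=\frac{v^2}{2\sigma^2}+O(\lambda^{2+\delta/3}),\qquad|v|\le A\lambda .
\]
Thus $I(v)\sim v^2/(2\sigma^2)$, and $I'(v)\sim v/\sigma^2$ by convexity. Finally $\lambda^{\delta/3}\le(\lambda^2n)^{-\kappa}$ for $n\le\lambda^{-10}$, so \eqref{inter} implies \eqref{shape} in the remaining range. \qed

\section{Tail probabilities in the crossover regime}\label{app:kpz}

We prove \eqref{tails} for any integer times of the form $n=t(1+(s+o(1))/\sqrt L)$. The case $V=0$ is trivial, so let $V\not\equiv0$. If $\Lambda>0$ we take $\theta=\sigma^{-1}\lfloor(\sigma\lambda)^{-4}\rfloor^{-1/4}=\lambda(1+O(\lambda^4))$. If $\Lambda=0$ we take $\theta=\lambda$.

\medskip
{\it The density field.} The main theorem of \cite{Parekh} applies to i.i.d., translation invariant random kernels under the following conditions. The averaged step has exponential moments, the mean step is random, and the dependence has finite range. The kernel of the distance between two particles is irreducible and continuous in total variation. All of these hold for $g(z-y-V(y))dz$. After the scaling which leads to \eqref{she}, the theorem states for $\Lambda>0$ that
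\be\label{parekh}
\Ew\Big[w_k\,\phi\Big(\frac{x(k)-k\psi'(\theta)}{\sigma\sqrt t}\Big)\Big]\to\int dy\,Z(1-\eps,y)\phi(y),\qquad k=\lfloor(1-\eps)t\rfloor,
\ee
in law, jointly for finitely many Schwartz functions $\phi$. We must pass from smooth test functions to tails.

\medskip
{\it The averaged tail.} The characteristic function of a step tilted by $e^{\theta\zeta}$ is bounded by that of a standard Gaussian. So the tilted walk obeys the local limit theorem. For $k\ge ct$, since $\theta\sqrt k\to\infty$, we get uniformly in $u$
\be\label{llt}
\theta\sigma\sqrt k\,e^{\theta u-k\psi(\theta)}\,\PP(S_k>u)=g\Big(\frac{u-k\psi'(\theta)}{\sigma\sqrt k}\Big)+o(1).
\ee
Define $u$ by $\theta u=L+n\psi(\theta)-\log(\theta\sigma\sqrt n)$. Expanding $\psi$ to third order gives
\be\label{position}
\frac{u-n\psi'(\theta)}{\sigma\sqrt t}\to y(s):=-\frac{s}{\sqrt2}-\frac{2\Lambda\psi'''(0)}{3\sigma^3}.
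\ee
By \eqref{llt}, $b_n=u+O(1/\theta)$. Hence \eqref{position} holds also for $u=b_n$.

\medskip
{\it The last steps are negligible.} In \eqref{var} take $F=e^{\theta b_n-n\psi(\theta)}1_{x>b_n}$, so that $N\Pw(x(n)>b_n)=M_n/M_0$. Differentiating the indicator function gives
\[
U_k(x(k))\,U_k(x'(k))\le Cw_kw_k'\,\nu_k(x(k))^2\qquad\text{at a contact},
\]
where $\nu_k$ is a deterministic probability density. It is a local average of the tilted density of the remaining displacement. That displacement contains a Gaussian of variance $n-k$, so $\nu_k\le(n-k)^{-1/2}$.

For $k\le n/2$, the right side of \eqref{var} is thus at most $Cq_k/(n-k)$. For $k>n/2$ we use the mean of the two Brownian noises. Under $\hat\PP$ it is a Gaussian of variance $k/2$, independent of the path of $D$ and of the rest of $x(k)$. Integrating over it bounds the right side of \eqref{var} by $Cq_kk^{-1/2}\int\nu_k^2$. In both cases the bound is $Cq_k/\sqrt{n(n-k)}$. Since $M_0\ge c/(\theta\sqrt t)$ by \eqref{llt}, we find
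\be\label{final}
\EE\Big(\frac{M_n-M_{k_0}}{M_0}\Big)^2\le C\theta^2\sqrt t\sum_{k=k_0}^{n-1}\frac{q_k}{\sqrt{n-k}} .
\ee

If $\Lambda=0$ then $\theta^2\sqrt t\to0$. Taking $k_0=0$ and using \eqref{sumq} gives $M_n/M_0\to1$, which is \eqref{tails}.

If $\Lambda>0$ we take $k_0=\lfloor(1-\eps)t\rfloor$. By \eqref{recent}, the right side of \eqref{final} is asymptotically at most $C\eps^{1/4}$. By \eqref{llt}, \eqref{parekh} and $\EE w_{k_0}=1$,
\[
\frac{M_{k_0}}{M_0}\to\frac1{g(y(s))}\int\frac{dy}{\sqrt\eps}\,g\Big(\frac{y(s)-y}{\sqrt\eps}\Big)Z(1-\eps,y)
\]
in law, jointly for finitely many $s$. As $\eps\to0$ the right side tends to $Z(1,y(s))/g(y(s))$ in $L^2$. By stationarity and reflection symmetry, this process has the law of $e^{h(s)}$. This proves \eqref{tails}. \qed

\end{document}
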